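\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\clR}{\overline{\mathcal{R}}}
\newcommand{\clO}{\overline{\mathcal{O}}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Norm closures of orbits via closed range operators]
{Norm closures of orbits\\via closed range operators}
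\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Niemiec's description, by three cardinals and a
binary index, of the norm closure of the orbit $\{GAL^{-1}\}$ of a bounded
operator $A$ between Hilbert spaces of arbitrary dimensions. The problem is
reduced to closed range operators, where it is settled by the rank--nullity
formula for a Schur complement. The same argument gives the distance from
any operator to the orbit.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cH$ and $\cK$ be Hilbert spaces, and let $\cG(\cH)$ and $\cG(\cK)$ be
their groups of invertible operators. Multiplication by these groups from
the right and from the left splits the space $\cB(\cH,\cK)$ of bounded
operators into the orbits
\[
\cO(A)=\{GAL^{-1}\colon G\in\cG(\cK),\ L\in\cG(\cH)\}.
\]
This paper is concerned with the following question:
\begin{quote}
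\textit{Which operators are norm limits of members of $\cO(A)$?}
\end{quote}
For $A=I$ it was studied by Feldman and Kadison \cite{FK}, Izumino and Kato
\cite{IK} and Bouldin \cite{B1}. Niemiec \cite[Theorem~3.9]{N} answered it for
every $A$, with no restriction on the dimensions, in terms of four indices.
Our aim is a simpler proof of his theorem (Theorem~\ref{thm:orbit} below).

The argument in \cite{N} attaches to $A$ a set $\Lambda(A)$ of triples of
cardinals, with a triple for every closed subspace on which $A$ is bounded
below. Inclusion of orbit closures is shown to be equivalent to inclusion of
these sets. Then $\Lambda(A)$ is computed, with three possible outcomes, and
the theorem is obtained by comparing them. The computation needs a dimension
lemma for injective operators and several properties of incomplete inner
product spaces, which rest in part on the structure theorem for operator
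ranges \cite{FW} (see \cite[2.1, 2.3, 3.3, 3.6, 3.7]{N}).

None of this is needed if \emph{both} operators are replaced by closed range
operators before they are compared. A closed range operator has just one
triple: its nullity, rank and defect. The cardinal $\alpha$ in the theorem is
then the rank of a Schur complement, and the equations it satisfies are the
rank--nullity formulas (Lemma~\ref{lem:schur}). The same lemma, applied to an
operator and its own spectral truncations, identifies the four indices
(Lemma~\ref{lem:cut}). We use only the polar decomposition, the spectral
theorem and the bounded inverse theorem. As a by-product we obtain the distance
to an arbitrary orbit (Corollary~\ref{cor:dist}).

Three elementary devices are shared with \cite[3.4, 3.5]{N}: cutting off the
spectrum near $0$, perturbing an invertible corner, and rescaling a
complementary subspace. Measuring nullity by spectral subspaces near $0$ is an
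older idea, found in the approximate nullity of Edgar, Ernest and Lee
\cite{EEL} and the essential nullity of Bouldin \cite{B1}. The block
elimination in Lemma~\ref{lem:schur} is familiar from the textbook proof that
the Fredholm index is stable.

\smallskip
\textbf{Notation.} Hilbert spaces are complex and arbitrary, and $\dim$ is the
cardinality of an orthonormal basis. Isomorphisms (bounded linear bijections)
preserve dimensions and codimensions of closed subspaces. We write $\cN(X)$,
$\cR(X)$ and $\clR(X)$ for the kernel, range and closure of the range of $X$,
and $P_V$ for the orthogonal projection onto a closed subspace $V$. The norm
closure of $\cO(A)$ is $\clO(A)$. Unless otherwise indicated, operators belong
to $\cB(\cH,\cK)$.

\section{Closed range operators}

For an operator $T$ with closed range put
\[
n(T)=\dim\cN(T),\qquad r(T)=\dim\cR(T),\qquad d(T)=\dim\cR(T)^\perp .
\]
Since $T$ maps $\cN(T)^\perp$ isomorphically onto $\cR(T)$, we have the
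rank--nullity formulas
\begin{equation}\label{eq:rn}
n(T)+r(T)=\dim\cH,\qquad d(T)+r(T)=\dim\cK .
\end{equation}
We shall use two standard facts.
\begin{enumerate}[(P1)]
\item \textit{Closed range operators $T$ and $B$ lie in one orbit iff they
have the same $n$, $r$ and $d$.} Necessity is clear. Conversely, take a
unitary $U$ on $\cK$ carrying $\cR(B)$ onto $\cR(T)$. Let $L$ be
$(T|_{\cN(T)^\perp})^{-1}UB$ on $\cN(B)^\perp$, and let it map $\cN(B)$
unitarily onto $\cN(T)$. Then $L\in\cG(\cH)$ and $T=UBL^{-1}$.
\item \textit{$\clO(XP_V)\subset\clO(X)$ for every operator $X$ and closed
subspace $V\subset\cH$.} Indeed, $X(P_V+\varepsilon P_{V^\perp})\to XP_V$ as
$\varepsilon\downarrow0$, and $\clO(X)$ is a closed union of orbits.
\end{enumerate}

\begin{Def}\label{def:order}
For closed range operators $T$ and $B$ we write $T\preceq B$ if
$r(T)\leqslant r(B)$ and, for some cardinal $\alpha$,
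\[
n(T)=n(B)+\alpha,\qquad d(T)=d(B)+\alpha .
\]
\end{Def}

The following lemma is the key to the proof.

\begin{Lem}\label{lem:schur}
Let $c>0$ and suppose that $\|Xv\|\geqslant c\|v\|$ for all $v$ in a closed
subspace $V$ of $\cH$. Then $XP_V\preceq B$ for every closed range operator
$B$ with $\|B-X\|<c$.
\end{Lem}
\begin{proof}
The operator $XP_V$ has kernel $V^\perp$ and closed range $M=X(V)$. Write $B$
as a matrix $(B_{jk})$ from $V\oplus V^\perp$ to $M\oplus M^\perp$. The corner
$B_{11}$ is invertible, because it is at distance less than $c$ from
$X|_V\colon V\to M$, whose inverse has norm at most $1/c$. With
$S=B_{22}-B_{21}B_{11}^{-1}B_{12}\in\cB(V^\perp,M^\perp)$ we have
\[
\begin{pmatrix}I&0\\-B_{21}B_{11}^{-1}&I\end{pmatrix}
B
\begin{pmatrix}I&-B_{11}^{-1}B_{12}\\0&I\end{pmatrix}
=\begin{pmatrix}B_{11}&0\\0&S\end{pmatrix}.
\]
The triangular factors are invertible. Hence $S$ has closed range,
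$n(S)=n(B)$, $d(S)=d(B)$, and $r(B)=\dim M+r(S)\geqslant r(XP_V)$. Now
\eqref{eq:rn}, applied to $S$, reads
\[
\dim V^\perp=n(B)+r(S),\qquad \dim M^\perp=d(B)+r(S).
\]
So we may take $\alpha=r(S)$.
\end{proof}

\begin{Lem}\label{lem:down}
If $T\preceq B$, then $T\in\clO(B)$.
\end{Lem}
\begin{proof}
Put $\rho=r(T)$ and $m=\min(\dim\cH,\dim\cK)$, so that
$\rho\leqslant r(B)\leqslant m$. We first find a cardinal $\nu$ with
\begin{equation}\label{eq:nu}
\rho+\nu=r(B),\qquad n(T)=n(B)+\nu,\qquad d(T)=d(B)+\nu .
\end{equation}
If $\rho=m$ and $m$ is infinite, the cardinal $\alpha$ of
Definition~\ref{def:order} will do, since
$\alpha\leqslant\min(n(T),d(T))\leqslant m$. Otherwise take any $\nu$ with
$\rho+\nu=r(B)$. By \eqref{eq:rn},
\begin{align*}
n(T)+\rho&=\dim\cH=(n(B)+\nu)+\rho,\\
d(T)+\rho&=\dim\cK=(d(B)+\nu)+\rho .
\end{align*}
Here $\rho$ can be cancelled, being either finite or smaller than both totals.
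(If $\aleph_0\leqslant\rho<\kappa$, then $x+\rho=\kappa$ forces $x=\kappa$.)
This gives \eqref{eq:nu}.

Now choose a closed subspace $W$ of $\cN(B)^\perp$ of dimension $\rho$ and of
codimension $\nu$ in $\cN(B)^\perp$. Then $B(W)$ is closed, of dimension
$\rho$ and of codimension $\nu$ in $\cR(B)$. By \eqref{eq:nu}, $BP_W$ has the
same $n$, $r$ and $d$ as $T$. Thus $T\in\cO(BP_W)\subset\clO(B)$ by (P1) and
(P2).
\end{proof}

\section{Operator ranges and truncations}

We recall the indices introduced in \cite{N}. Note that the complete subspaces
of $\cR(X)$ are the closed subspaces of $\cK$ contained in $\cR(X)$.

\begin{Def}
For an operator $X$, let $\IC(X)$ be the least value of
$\dim(\clR(X)\ominus M)$ over all complete subspaces $M$ of $\cR(X)$. Put
\begin{gather*}
\iota_r(X)=\dim\clR(X),\\
\iota_i(X)=\dim\cN(X)+\IC(X),\qquad
\iota_f(X)=\dim\cR(X)^\perp+\IC(X).
\end{gather*}
Put $\iota_b(X)=1$ if $\cR(X)$ has a complete subspace of dimension
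$\iota_r(X)$ (that is, one isomorphic to $\clR(X)$), and $\iota_b(X)=0$ if it
has none.
\end{Def}

Let $X=Q|X|$ be the polar decomposition. For $t>0$ let $V_t$ be the spectral
subspace of $|X|$ for $(t,\infty)$, and define the \textit{truncation}
$X_t=XP_{V_t}$. By the spectral theorem, $|X|(V_t)=V_t$ and
\begin{equation}\label{eq:cut}
\|X-X_t\|\leqslant t,\qquad \|Xv\|\geqslant t\|v\|\quad(v\in V_t).
\end{equation}
In particular, $\cR(X_t)=Q(V_t)$ is a complete subspace of $\cR(X)$.

\begin{Lem}\label{lem:cut}
Let $X$ be any operator.
\begin{enumerate}[\upshape(a)]
\item $n(X_t)=\iota_i(X)$ and $d(X_t)=\iota_f(X)$ for all sufficiently small
$t$.
\item The ranks $r(X_t)$ do not decrease as $t\downarrow0$. Their supremum is
$\iota_r(X)$, and it is attained iff $\iota_b(X)=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $e(t)=\dim(\clR(X)\ominus\cR(X_t))$, so that $e(t)\geqslant\IC(X)$. Since
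$Q$ maps $\cN(X)^\perp$ unitarily onto $\clR(X)$ and $V_t$ onto $\cR(X_t)$,
\[
n(X_t)=\dim\cN(X)+e(t),\qquad d(X_t)=\dim\cR(X)^\perp+e(t).
\]
Let $M$ be a complete subspace of $\cR(X)$. The operator $X$ maps the closed
subspace $V=X^{-1}(M)\cap\cN(X)^\perp$ bijectively onto $M$, so it is bounded
below on $V$ by some $c>0$. For $t<c$, Lemma~\ref{lem:schur} applied in
$\cB(\cH,\clR(X))$ gives $XP_V\preceq X_t$ in that space. Hence
\begin{equation}\label{eq:M}
\dim M\leqslant r(X_t)\quad\text{and}\quad
\dim(\clR(X)\ominus M)\geqslant e(t)\qquad(0<t<c).
\end{equation}

(a): Choose $M$ realizing $\IC(X)$. Then \eqref{eq:M} gives $e(t)=\IC(X)$ for
small $t$.

(b): The spaces $V_t$ increase as $t\downarrow0$, and $\bigcup_k V_{1/k}$ is
dense in $\cN(X)^\perp$. Let $\rho=\sup_t r(X_t)\leqslant\iota_r(X)$. If $\rho$
is finite, the $V_{1/k}$ stabilize, and if it is infinite,
$\iota_r(X)\leqslant\aleph_0\cdot\rho=\rho$. In both cases $\rho=\iota_r(X)$.
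If the supremum is attained at $t$, the subspace $\cR(X_t)$ shows that
$\iota_b(X)=1$. The converse follows from the first inequality in
\eqref{eq:M}.
\end{proof}

\section{Two-sided actions}

The two lemmas of Section~2 give the two halves of the next result.

\begin{Pro}\label{pro:dist}
Let $A,C\in\cB(\cH,\cK)$ and $t>0$.
\begin{enumerate}[\upshape(a)]
\item If $\dist(C,\cO(A))<t$, then $C_t\preceq A_s$ for all sufficiently small
$s$.
\item If $C_t\preceq A_s$ for some $s$, then $\dist(C,\cO(A))\leqslant t$.
\end{enumerate}
\end{Pro}
\begin{proof}
(a): Take invertible $G$ and $L$ with $\|C-GAL^{-1}\|<t$. By \eqref{eq:cut},
$\|C-GA_sL^{-1}\|<t$ for small $s$. Lemma~\ref{lem:schur} with $c=t$ gives
$C_t\preceq GA_sL^{-1}$, which by (P1) means that $C_t\preceq A_s$.

(b): By Lemma~\ref{lem:down} and (P2), $C_t\in\clO(A_s)\subset\clO(A)$, while
$\|C-C_t\|\leqslant t$.
\end{proof}

We can now prove the main result.

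\begin{Thm}[Niemiec]\label{thm:orbit}
Let $A,C\in\cB(\cH,\cK)$. Then $C\in\clO(A)$ iff all of the following hold:
\begin{enumerate}[\upshape(a)]
\item $\iota_r(C)\leqslant\iota_r(A)$;
\item the inequality in \textup{(a)} is strict whenever $\iota_b(A)=0$ and
$\iota_b(C)=1$;
\item $\iota_i(C)=\iota_i(A)+\alpha$ and $\iota_f(C)=\iota_f(A)+\alpha$ for
some cardinal $\alpha$.
\end{enumerate}
Moreover, \textup{(c)} holds for every $A$ as soon as $\iota_i(C)=\dim\cH$ and
$\iota_f(C)=\dim\cK$.
\end{Thm}
\begin{proof}
Let $s$ and $t$ range over an interval $(0,\delta)$ on which
Lemma~\ref{lem:cut}(a) holds for both $A$ and $C$. By
Proposition~\ref{pro:dist}, $C\in\clO(A)$ iff for every $t$ there is $s$ with
$C_t\preceq A_s$. By the choice of $\delta$, this says exactly that (c) holds
and
\begin{equation}\label{eq:rank}
\text{for every $t$ there is $s$ with } r(C_t)\leqslant r(A_s).
\end{equation}
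It remains to read \eqref{eq:rank} through Lemma~\ref{lem:cut}(b).

If \eqref{eq:rank} holds, taking suprema gives (a). If in addition
$\iota_b(A)=0$ and $\iota_b(C)=1$, then
$\iota_r(C)=r(C_t)\leqslant r(A_s)<\iota_r(A)$ for suitable $t$ and $s$, which
is (b). Conversely, suppose that (a) holds and \eqref{eq:rank} fails for some
$t$. Then
\[
r(A_s)<r(C_t)\leqslant\iota_r(C)\leqslant\iota_r(A)\qquad\text{for all }s.
\]
Taking the supremum over $s$ gives $r(C_t)=\iota_r(C)=\iota_r(A)$. So the
supremum is attained for $C$ but not for $A$, and (b) fails.

For the last assertion take $\alpha=r(A_s)$ and apply \eqref{eq:rn} to $A_s$.
\end{proof}

\section{Application: distance to an orbit}

Proposition~\ref{pro:dist} also covers operators outside $\clO(A)$.

\begin{Cor}\label{cor:dist}
For $A,C\in\cB(\cH,\cK)$, the distance from $C$ to $\cO(A)$ is the infimum of
all $t>0$ such that
\begin{enumerate}[\upshape(i)]
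\item $\cR(A)$ has a complete subspace of dimension $r(C_t)$, and
\item $n(C_t)=\iota_i(A)+\alpha$ and $d(C_t)=\iota_f(A)+\alpha$ for some
cardinal $\alpha$.
\end{enumerate}
\end{Cor}
\begin{proof}
By \eqref{eq:M} and the completeness of $\cR(A_s)$, condition (i) holds iff
$r(C_t)\leqslant r(A_s)$ for all small $s$. So, by Lemma~\ref{lem:cut}(a), (i)
and (ii) together mean that $C_t\preceq A_s$ for all small $s$. Now apply
Proposition~\ref{pro:dist}.
\end{proof}

\begin{Rem}
For $\cK=\cH$ and $A=I$ the corollary becomes
\[
\dist(C,\cG(\cH))=\inf\{t>0\colon n(C_t)=d(C_t)\}.
\]
No novelty is claimed for this special case; for the distance to the
invertible operators see Olsen \cite{O} and Bouldin \cite{B2}.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{B1} R. Bouldin, \textit{Closure of invertible operators on a Hilbert
space}, Proc. Amer. Math. Soc. \textbf{108} (1990), 721--726.

\bibitem{B2} R. Bouldin, \textit{Distance to invertible linear operators
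without separability}, Proc. Amer. Math. Soc. \textbf{116} (1992), 489--497.

\bibitem{EEL} G. Edgar, J. Ernest and S.G. Lee, \textit{Weighing operator
spectra}, Indiana Univ. Math. J. \textbf{21} (1971), 61--80.

\bibitem{FK} J. Feldman and R.V. Kadison, \textit{The closure of the regular
operators in a ring of operators}, Proc. Amer. Math. Soc. \textbf{5} (1954),
909--916.

\bibitem{FW} P.A. Fillmore and J.P. Williams, \textit{On operator ranges},
Adv. in Math. \textbf{7} (1971), 254--281.

\bibitem{IK} S. Izumino and Y. Kato, \textit{The closure of invertible
operators on Hilbert space}, Acta Sci. Math. \textbf{49} (1985), 321--327.

\bibitem{N} P. Niemiec, \textit{Norm closures of orbits of bounded operators},
J. Operator Theory \textbf{69} (2013), 339--358. Statement numbers refer to
arXiv:1107.1505.

\bibitem{O} C.L. Olsen, \textit{Unitary approximation}, J. Funct. Anal.
\textbf{85} (1989), 392--419.

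\end{thebibliography}

\end{document}
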